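\documentclass[12pt]{article}
\usepackage{amsthm,amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{definition}[thm]{Definition}

\newcommand{\Rn}{\mathbb{R}^n}
\newcommand{\Li}{\mathcal{L}_\infty}
\newcommand{\Lpi}{\mathcal{L}_\infty^+}
\newcommand{\Lmi}{\mathcal{L}_\infty^-}
\newcommand{\Cz}{C_0(\overline{\Omega})}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title{FRACTIONAL EIGENVALUES AND CONES}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
\textsf{We give a short proof of the theorem of Lindgren and Lindqvist
on the limit of the fractional $p$-eigenvalue problem as $p\to\infty$.
The minimizers are cut with a cone and two energies are compared. The
limit equation is obtained at every point, and hence in the viscosity
sense.}
\end{abstract}

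\section{Introduction}

Let $\Omega$ be a bounded domain in $\Rn$ and let $0<\alpha\le1$. For
$\alpha p>2n$ the first eigenvalue
\begin{equation}\label{ray}
\lambda_p=\inf_{0\not\equiv\phi\in C_0^\infty(\Omega)}\,
\frac{\displaystyle\int_{\Rn}\!\int_{\Rn}
\frac{|\phi(y)-\phi(x)|^p}{|y-x|^{\alpha p}}\,dx\,dy}
{\displaystyle\int_{\Rn}|\phi(x)|^p\,dx}
\end{equation}
has a continuous minimizer $u_p\ge0$, which vanishes outside $\Omega$
and is normalized in $L^p$. The main theorem of Lindgren and Lindqvist
\cite[Proposition~20 and Theorem~23]{LL14} describes the limit
$p\to\infty$. If $R$ is the inradius of $\Omega$, then
$$\lambda_p^{1/p}\to\Lambda:=R^{-\alpha},$$
and a subsequence of the $u_p$ converges uniformly to a positive
viscosity solution of
\begin{equation}\label{limeq}
\max\left\{\Li u\,(x),\ \Lmi u\,(x)+\lambda u(x)\right\}=0
\quad\text{in }\Omega,
\end{equation}
with $\lambda=\Lambda$. Here $\Li=\Lpi+\Lmi$ and
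$$\Lpi u\,(x)=\sup_{y\ne x}\frac{u(y)-u(x)}{|y-x|^\alpha},\qquad
\Lmi u\,(x)=\inf_{y\ne x}\frac{u(y)-u(x)}{|y-x|^\alpha},$$
with $y$ ranging over $\Rn$. The operator comes from \cite{CLM12}, and
the local model for the theorem is \cite{JLM99}. Our object is a
simpler proof of this result, which is Theorem~\ref{main} below.

The proof in \cite{LL14} starts from the Euler--Lagrange equation for
finite $p$. A comparison principle for weak solutions is established
and then used to show that $u_p$ is a viscosity solution. After that
one passes to the limit in singular integrals taken at moving points
of contact, by means of \cite[Lemma~6.5]{CLM12}. The later derivations
of such non-local limit equations that we know of, for instance
\cite{DS14}, \cite{DR15} and \cite{DFR18}, also go through viscosity
solutions for finite $p$.

All of these steps can be omitted. If the limit equation failed at a
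point, we could cut $u_p$ near that point with a cone of some slope
$m$, and thereby reduce a difference quotient that exceeds $m$. The
cut costs at most $Cm^p$ and saves a multiple of $b^p$ with $b>m$, so
that $u_p$ would not be a minimizer. This one argument, applied to
$u_p$ and to $-u_p$, gives both halves of \eqref{limeq}. It gives them
\emph{at every point} of $\Omega$, and so test functions play no part
in it. The restriction $\alpha p<n+p-1$ of
\cite[Proposition~11]{LL14}, which leaves out the case $n=\alpha=1$,
does not arise. The complete proof, compactness included, is in
Sections~\ref{sec:prel}--\ref{sec:eq}. It quotes nothing beyond
Ascoli's theorem and basic integration theory.

The ingredients have a history. Comparing $p$-energies is the classical
way to see that limits of $p$-harmonic functions are absolutely
minimizing, see \cite{ACJ04}. Comparison with cones is due to Crandall,
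Evans and Gariepy \cite{CEG01}, and the cones $|x-x_0|^\alpha$ serve as
barriers for the limit equation in \cite{CLM12} and \cite{LL14}.
Bungert \cite{Bun23} uses cones in place of viscosity solutions to
estimate the rate of convergence of $p$-harmonic functions. On a finite
graph, where no singular integrals occur, a pointwise limit equation is
derived in \cite{DBPT24}. We have not found the argument of
Lemma~\ref{cut} in the literature.

The last two sections are supplements, not needed for the main theorem.
In Section~\ref{sec:ground} we recover two more results of \cite{LL14}:
only $\lambda=\Lambda$ admits a non-negative solution, and there are
solutions given explicitly by distances. In fact we find all the
non-negative solutions, which answers a question raised there. In
Section~\ref{sec:higher} the cut is applied to sign-changing
eigenfunctions. The results of \cite{LL14} for a fixed $p$, such as the
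simplicity and isolation of $\lambda_p$, are neither used nor reproved.

\section{Preliminaries and Notation}\label{sec:prel}

The class $\Cz$ consists of the continuous functions on $\Rn$ that
vanish outside $\Omega$. We put
$\delta(x)=\dist(x,\Rn\setminus\Omega)$, so that $R=\max\delta$, and
$$Df(x,y)=\frac{|f(y)-f(x)|}{|y-x|^\alpha},\qquad
E_p(f)=\int_{\Rn}\!\int_{\Rn}(Df)^p\,dx\,dy.$$
Throughout, $\alpha p>2n$. Since $t\mapsto t^\alpha$ is subadditive,
$Df\le1$ for $f=\delta^\alpha$ and for $f=|\cdot-x_0|^\alpha$.

We need three elementary inequalities. First,
\begin{equation}\label{lattice}
D(\min\{f,g\})\le\max\{Df,Dg\}.
\end{equation}
Second, if $f$ is constant outside a ball and $Df\le m$, where $m>0$,
then
\begin{equation}\label{cost}
E_p(f)\le Cm^p\quad\text{with $C$ independent of $p$.}
\end{equation}
Indeed, $E_p(f)\le m^{p-q}E_q(f)$ for $q=2n/\alpha$. The last energy
is finite, because $(Df)^q$ is bounded, is $O(|x-y|^{-2n})$, and
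vanishes unless $x$ or $y$ lies in the ball. Third,
\begin{equation}\label{adm}
\lambda_p\int_\Omega|f|^p\,dx\le E_p(f)\quad\text{for every }f\in\Cz.
\end{equation}
To see this, replace $f$ by $(|f|-\e)^+$, which has compact support in
$\Omega$, and mollify. Neither operation increases $E_p$, and we obtain
functions in $C_0^\infty(\Omega)$ that tend uniformly to $|f|$.

Compactness comes from the fractional Morrey inequality, cf.\
\cite[Theorem~8.2]{DPV12}. We include the usual proof, which goes back
to Campanato.

\begin{lemma}[H\"older estimate]\label{morrey}
Let $\beta=\alpha-2n/p$. For every continuous $f$,
$$|f(x)-f(y)|\le\frac{C(n)}{1-2^{-\beta}}\,E_p(f)^{1/p}\,|x-y|^\beta.$$
\end{lemma}

\begin{proof}
Let $f_{x,r}$ be the mean of $f$ over $B(x,r)$. If $|x-x'|\le r$ and
$r/2\le r'\le r$, H\"older's inequality gives
$$|f_{x,r}-f_{x',r'}|\le(3r)^\alpha
\left(\frac{E_p(f)}{|B(x,r)|\,|B(x',r')|}\right)^{1/p}
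\le C(n)\,r^\beta E_p(f)^{1/p}.$$
With $r_k=2^{-k}|x-y|$, sum these estimates along the chain
$\ldots,f_{x,r_1}$, $f_{x,r_0}$, $f_{y,r_0}$, $f_{y,r_1},\ldots$,
whose ends tend to $f(x)$ and $f(y)$.
\end{proof}

By Ascoli's theorem, a normalized minimizing sequence for \eqref{ray}
has a uniformly convergent subsequence. By Fatou's lemma and
\eqref{adm}, the absolute value $u_p$ of the limit satisfies
\begin{equation}\label{up}
0\le u_p\in\Cz,\qquad\int_\Omega u_p^p\,dx=1,\qquad E_p(u_p)=\lambda_p.
\end{equation}
From now on $u_p$ is any function with these properties. This includes
the first eigenfunctions of \cite{LL14}, since the lemma shows that the
closure of $C_0^\infty(\Omega)$ in the norm
$\|f\|_{L^p}+E_p(f)^{1/p}$ is contained in $\Cz$.

\section{The Limit of the Eigenvalues}

As in \cite{LL14}, the upper bound comes from a distance function and
the lower bound from compactness.

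\begin{prop}\label{compact}
We have $\lambda_p^{1/p}\to\Lambda$. Every sequence $p\to\infty$ has a
subsequence along which $u_p$ converges uniformly in $\Rn$, and any
such limit $u$ satisfies
$$0\le u\in\Cz,\qquad\max u=1,\qquad Du\le\Lambda.$$
\end{prop}

\begin{proof}
Taking $f=\delta^\alpha$ in \eqref{cost} and \eqref{adm}, we get
$\lambda_p\int\delta^{\alpha p}\,dx\le C$. Hence
$\limsup\lambda_p^{1/p}\le R^{-\alpha}$. By Lemma~\ref{morrey} the
$u_p$ are equicontinuous for large $p$. They vanish outside $\Omega$,
so Ascoli's theorem provides the subsequence. Uniform convergence gives
$\max u=\lim\|u_p\|_{L^p}=1$.

Let $\ell=\liminf\lambda_p^{1/p}$ along the subsequence. If
$0<b<Du(x,y)$, then $Du_p\ge b$ in a fixed neighbourhood $U$ of $(x,y)$
for large $p$, and so $\lambda_p\ge|U|\,b^p$. Thus $Du\le\ell$. Choose
$x$ with $u(x)=1$ and a nearest point $y\notin\Omega$. Then
$R^{-\alpha}\le Du(x,y)\le\ell$. Since the original sequence was
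arbitrary, the proposition follows.
\end{proof}

\section{The Limit Equation}\label{sec:eq}

It is convenient to work with the steepest ascent and the steepest
descent,
$$S^+f=\Lpi f,\qquad S^-f=-\Lmi f=S^+(-f).$$
For bounded $f$ both are non-negative, as one sees by letting
$|y|\to\infty$. Where they are finite, equation \eqref{limeq} reads
\begin{equation}\label{slopes}
S^-u=\max\{S^+u,\ \lambda u\}.
\end{equation}
The following lemma is the heart of the proof.

\begin{lemma}[The cut]\label{cut}
Let $u$ be a limit as in Proposition~\ref{compact}, and let $v=u$ or
$v=-u$. Then
$$S^-v\le\max\{S^+v,\ \Lambda|v|\}\quad\text{at every point of }\Omega.$$
\end{lemma}

\begin{proof}
Write $v_p=\pm u_p$, so that $v_p\to v$ uniformly along the
subsequence. If the claim fails at $x_0\in\Omega$, there are a number
$m>0$ and a point $y_0\neq x_0$ such that
$$\max\{S^+v(x_0),\ \Lambda|v(x_0)|\}<m
<\frac{v(x_0)-v(y_0)}{|x_0-y_0|^\alpha}.$$
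Take a ball $B\subset\subset\Omega$ centred at $x_0$, so small that
$y_0\notin B$ and $\Lambda\sup_B|v|<m$. We cut with the truncated cone
$$c(x)=\min\{v(x_0)-\e+m|x-x_0|^\alpha,\ 2\},$$
setting $w_p=\min\{v_p,c\}$ and $w=\min\{v,c\}$. Since $v\le1$ and
$$v(x)\le v(x_0)+S^+v(x_0)\,|x-x_0|^\alpha,\qquad S^+v(x_0)<m,$$
we can fix $0<\e<v(x_0)-v(y_0)$ so small that $c\ge v+\e$ outside $B$.
For large $p$ we then have $w_p=v_p$ outside $B$. In particular
$w_p\in\Cz$.

\emph{The cost.} By \eqref{up}, \eqref{adm} and the choice of $B$, for
large $p$
\begin{equation}\label{minimal}
E_p(v_p)-E_p(w_p)\le\lambda_p\int_B\bigl(|v_p|^p-|w_p|^p\bigr)\,dx
\le|B|\,m^p.
\end{equation}
Since $Dc\le m$, we have $E_p(c)\le Cm^p$ by \eqref{cost}. Adding, we
obtain
\begin{equation}\label{key}
\int_{\Rn}\!\int_{\Rn}\bigl[(Dv_p)^p+(Dc)^p-(Dw_p)^p\bigr]\,dx\,dy
\le C'm^p.
\end{equation}
The integrand is non-negative by \eqref{lattice}, so the same bound
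holds for the integral over any subset.

\emph{The gain.} We have $w(x_0)=v(x_0)-\e>v(y_0)=w(y_0)$. Hence there
are numbers $a,b$ with
$$\max\{m,\ Dw(x_0,y_0)\}<a<b<Dv(x_0,y_0).$$
By uniform convergence, $Dw_p\le a$ and $Dv_p\ge b$ in a fixed
neighbourhood $U$ of $(x_0,y_0)$ for large $p$. Now \eqref{key} gives
$$|U|\,(b^p-a^p)\le C'm^p,$$
which is false for large $p$.
\end{proof}

We recall the notion of solution used in \cite[Definition~21]{LL14}.

\begin{definition}
A function $u\in\Cz$ is a \emph{viscosity solution} of \eqref{limeq} if
the following holds whenever $x\in\Omega$, $\phi\in C_0^1(\Rn)$ and
$\phi(x)=u(x)$. The number
$\max\{\Li\phi\,(x),\ \Lmi\phi\,(x)+\lambda\phi(x)\}$ is $\le0$ if
$\phi\le u$ in $\Rn$, and it is $\ge0$ if $\phi\ge u$ in $\Rn$.
\end{definition}

A pointwise solution with finite $S^\pm u$ is a viscosity solution.
Indeed, $\phi\le u$ and $\phi(x)=u(x)$ imply
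$\mathcal L_\infty^\pm\phi\,(x)\le\mathcal L_\infty^\pm u\,(x)$, and
the inequalities are reversed when $\phi\ge u$.

\begin{thm}\label{main}
Let $\Omega$ be a bounded domain and $0<\alpha\le1$. Then
$\lambda_p^{1/p}\to\Lambda=R^{-\alpha}$, and every sequence
$p\to\infty$ has a subsequence along which $u_p$ converges uniformly.
Any such limit $u\in\Cz$ is positive in $\Omega$ and satisfies
$$\max\left\{\Li u\,(x),\ \Lmi u\,(x)+\Lambda u(x)\right\}=0$$
at every $x\in\Omega$, and hence also in the viscosity sense.
\end{thm}

\begin{proof}
Proposition~\ref{compact} gives the convergence and shows that
$S^\pm u$ are finite. Using a nearest point outside $\Omega$, we see
that $S^-u\ge u/\delta^\alpha\ge\Lambda u$ in $\Omega$. Therefore
Lemma~\ref{cut}, applied first to $u$ and then to $-u$, yields
$$S^-u\le\max\{S^+u,\ \Lambda u\}\le\max\{S^-u,\ \Lambda u\}=S^-u.$$
This is \eqref{slopes} with $\lambda=\Lambda$. If $u(x)=0$ at some
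$x\in\Omega$, then $S^+u(x)\le S^-u(x)=0$. Thus $u\le0$ everywhere,
contrary to $\max u=1$.
\end{proof}

\section{The Ground States}\label{sec:ground}

We now consider arbitrary viscosity solutions of \eqref{limeq}, which
need not be limits. They too solve the equation at every point. Related
pointwise statements are found in \cite[Section~9]{LL14},
\cite{Fej25} and \cite{Fej26}.

\begin{lemma}\label{pointwise}
A viscosity solution $u\in\Cz$ of \eqref{limeq} satisfies
\eqref{slopes} at every point of $\Omega$, as an identity in
$[0,\infty]$.
\end{lemma}

\begin{proof}
Let $v=\pm u$, $x_0\in\Omega$ and $m>S^+v(x_0)$. The smooth cone
$k_j(x)=m(|x-x_0|^2+j^{-2})^{\alpha/2}$ satisfies $Dk_j\le m$. Let
$x_j$ be a maximum point of $v-k_j$. Comparison with the value at $x_0$
gives $(m-S^+v(x_0))|x_j-x_0|^\alpha\le mj^{-\alpha}$, so $x_j\to x_0$.
The function $c_j=k_j+(v-k_j)(x_j)$ touches $v$ from above at $x_j$.

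Choose $0<r\le1$ with $c_j\le v+1/j$ in $B(x_j,2r)$. Take a smooth
cut-off $0\le\chi\le1$, supported in that ball and equal to $1$ in
$B(x_j,r)$, and take $h\in C_0^1(\Rn)$ with $v\le h\le v+r^\alpha/j$.
The test function $\psi_j=\chi c_j+(1-\chi)h$ touches $v$ from above at
$x_j$, and
$$v\le\psi_j\le v+1/j,\qquad\psi_j\le c_j+|\cdot-x_j|^\alpha/j.$$
Consequently
$$\liminf_{j\to\infty}S^-\psi_j(x_j)\ge S^-v(x_0),\qquad
S^+\psi_j(x_j)\le m+1/j.$$
For $v=u$ we test with $\psi_j$ and get
$S^-u(x_0)\le\max\{m,\lambda u(x_0)\}$ for every $m>S^+u(x_0)$. For
$v=-u$ we test with $-\psi_j$ and get
$\max\{S^+u(x_0),\lambda u(x_0)\}\le m$ for every $m>S^-u(x_0)$.
Together these give \eqref{slopes}.
\end{proof}

The next lemma is a pointwise version of \cite[Lemma~26]{LL14}.

\begin{lemma}[Comparison with cones]\label{cones}
Let $v\in\Cz$ satisfy $S^-v\le S^+v$ at every point of a set $G$. Fix
$x\in\Rn$ and $m>0$. If $v(y)\le v(x)+m|y-x|^\alpha$ for all
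$y\notin G$, then $S^+v(x)\le m$.
\end{lemma}

\begin{proof}
Otherwise $v(y)-v(x)-m|y-x|^\alpha$ has a positive maximum at some
$y=z\in G$. Since it is a maximum, $S^+v(z)\le m$. Since it is
positive, $S^-v(z)>m$. This contradicts the hypothesis.
\end{proof}

Let $\Gamma=\{\delta=R\}$ be the High Ridge. For $z\in\Gamma$ put
$$K_z(x)=\frac{\delta(x)^\alpha}{\delta(x)^\alpha+|x-z|^\alpha}.$$

\begin{thm}[Representation]\label{rep}
Equation \eqref{limeq} has a non-negative viscosity solution $u\in\Cz$,
$u\not\equiv0$, if and only if $\lambda=\Lambda$. These solutions are
exactly the functions
\begin{equation}\label{formula}
u(x)=\max_{z\in\Gamma_1}\,g(z)K_z(x),
\end{equation}
where $\Gamma_1\subset\Gamma$ is closed and non-empty, and $g$ is
positive and continuous on $\Gamma_1$.
\end{thm}

\begin{proof}
In both directions we write $\sigma=u/\delta^\alpha$ in $\Omega$. As
before, $S^-u\ge\sigma$.

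\emph{Necessity.} By Lemma~\ref{pointwise} we may apply
Lemma~\ref{cones} with $v=-u$, $G=\Omega$ and any $m>\sigma(x)$. Thus
$S^-u=\sigma$, and the equation becomes
\begin{equation}\label{sigma}
\sigma=\max\{S^+u,\ \lambda u\}\quad\text{in }\Omega.
\end{equation}
At a zero of $u$ in $\Omega$ we would have $S^+u=0$, forcing
$u\equiv0$. Hence $u>0$ in $\Omega$, and \eqref{sigma} gives
$\lambda\le\delta^{-\alpha}$ there, with equality at a maximum point of
$u$. Therefore $\lambda=\Lambda$. It also follows that
$S^+u=\sigma=S^-u$ in $\Omega\setminus\Gamma$.

For $x\in\Omega$ and $z\in\Gamma$, \eqref{sigma} gives
$$u(z)\le u(x)+\sigma(x)|x-z|^\alpha=u(x)/K_z(x).$$
We claim that equality holds for some $z$. If $x\in\Gamma$, take $z=x$.
If $x\notin\Gamma$ and equality never holds, then by compactness the
hypothesis of Lemma~\ref{cones} is satisfied with $v=u$,
$G=\Omega\setminus\Gamma$ and some $0<m<\sigma(x)$. This contradicts
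$S^+u(x)=\sigma(x)$. So \eqref{formula} holds with $\Gamma_1=\Gamma$
and $g=u|_\Gamma$.

\emph{Sufficiency.} The function \eqref{formula} belongs to $\Cz$.
Write $d=\delta^\alpha$ and $r=|\cdot-z|^\alpha$. Then
$$K_z(y)-K_z(x)=\frac{d(y)\,[r(x)-r(y)]+r(y)\,[d(y)-d(x)]}
{[d(y)+r(y)]\,[d(x)+r(x)]},$$
whence $DK_z(x,y)\le K_z(x)/d(x)$ for $x\in\Omega$. Multiplying by
$g(z)$ and maximizing, we get $Du(x,y)\le\sigma(x)$. Thus
$\max\{S^+u,\Lambda u\}\le\sigma=S^-u$. On $\Gamma$ we have
$\Lambda u=\sigma$. If $x\in\Omega\setminus\Gamma$ and $z$ realizes the
maximum in \eqref{formula}, then
$u(z)\ge g(z)=u(x)+\sigma(x)|x-z|^\alpha$, so $S^+u(x)=\sigma(x)$.
Hence \eqref{slopes} holds everywhere in $\Omega$ with
$\lambda=\Lambda$.
\end{proof}

The first assertion is \cite[Theorem~33]{LL14}, and the choice
$g\equiv1$ gives the solutions
\begin{equation}\label{LLformula}
\frac{\delta(x)^\alpha}{\delta(x)^\alpha+\dist(x,\Gamma_1)^\alpha}
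\end{equation}
of \cite[Theorem~36]{LL14}. Our estimate of $DK_z$ adapts the
computation made there. Formula \eqref{formula} is also close to the
implicit formula for the Dirichlet problem in
\cite[Theorem~1.5]{CLM12}.

\medskip
\emph{Example:} It is asked in \cite{LL14} whether \eqref{LLformula}
represents all positive solutions, up to a factor. This fails as soon
as $\Gamma$ contains two points $z_1\ne z_2$. For $K_{z_1}(z_2)<t<1$
the solution $\max\{K_{z_1},tK_{z_2}\}$ attains its maximum $1$ only at
$z_1$. The only multiple of a function \eqref{LLformula} with this
property is $K_{z_1}$, and the two differ at $z_2$.

\section{Higher Eigenfunctions}\label{sec:higher}

Let $X_p$ be the closure of $C_0^\infty(\Omega)$ in the norm
$\|f\|_{L^p}+E_p(f)^{1/p}$. A non-zero $v_p\in X_p$ is an eigenfunction
with eigenvalue $\mu_p$ if
\begin{equation}\label{euler}
\frac{d}{dt}\Big|_{t=0}E_p(v_p+t\phi)
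=p\,\mu_p\int_\Omega|v_p|^{p-2}v_p\,\phi\,dx
\end{equation}
for all $\phi\in C_0^\infty(\Omega)$, and hence for all $\phi\in X_p$.
In Lemma~\ref{cut} minimality was used only in \eqref{minimal}, and the
convexity of $E_p$ can take its place. This gives
\cite[Theorem~39]{LL14}, where the boundedness of $\mu_p^{1/p}$ is
implicit.

\begin{thm}
Let $v_p$ be eigenfunctions with $\|v_p\|_{L^p}=1$, and suppose that
$\mu_p^{1/p}\to\lambda<\infty$ along a sequence $p\to\infty$. Then
$\lambda\ge\Lambda$, and a subsequence converges uniformly to a
function $v\in\Cz$ with $\max|v|=1$. At every point of $\Omega$, and
hence in the viscosity sense,
$$\begin{cases}
\max\{\Li v,\ \Lmi v+\lambda v\}=0&\text{where }v>0,\\
\Li v=0&\text{where }v=0,\\
\min\{\Li v,\ \Lpi v+\lambda v\}=0&\text{where }v<0.
\end{cases}$$
\end{thm}

\begin{proof}
Taking $\phi=v_p$ gives $\mu_p=E_p(v_p)\ge\lambda_p$, so
$\lambda\ge\Lambda$. As in Proposition~\ref{compact} we obtain a limit
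$v$ with $\max|v|=1$ and $Dv\le\lambda$. With $v^\pm=\max\{\pm v,0\}$,
the three equations together say that
$$\max\{S^-v,\ \lambda v^-\}=\max\{S^+v,\ \lambda v^+\}.$$
Since $v_p$ may be replaced by $-v_p$, it suffices to exclude that
$$\max\{S^+v(x_0),\ \lambda v^+(x_0)\}<m
<\max\{S^-v(x_0),\ \lambda v^-(x_0)\}$$
for some $x_0\in\Omega$ and some $m$. Take a small ball
$B\subset\subset\Omega$ centred at $x_0$ with $\lambda\sup_Bv^+<m$, and
define $c$, $w_p$ and $w$ as in Lemma~\ref{cut}, with $\e$ so small
that $c\ge v+\e$ outside $B$. For large $p$ the function
$v_p-w_p\ge0$ has finite energy and support in $\overline B$, so it
belongs to $X_p$ by mollification. By convexity and \eqref{euler},
\begin{align*}
0&\le\int_{\Rn}\!\int_{\Rn}
\bigl[(Dv_p)^p+(Dc)^p-(Dw_p)^p\bigr]\,dx\,dy\\
&\le Cm^p+p\,\mu_p\int_B|v_p|^{p-2}v_p\,(v_p-w_p)\,dx.
\end{align*}
The last term is at most $Cp\,m^p$, because
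$\mu_p^{1/(p-1)}\to\lambda$.

If $S^-v(x_0)>m$, we choose $y_0$, $B$ and $\e$ so that also
$v(x_0)-v(y_0)>m|x_0-y_0|^\alpha$, $y_0\notin B$ and
$\e<v(x_0)-v(y_0)$. The gain in Lemma~\ref{cut} is unchanged, and
$|U|(b^p-a^p)\le C'p\,m^p$ is again false for large $p$.

If instead $\lambda v^-(x_0)>m$, we choose $B$ so small that
$\lambda\sup_Bv<-b$ for some $b>m$. For large $p$ the last term is then
at most $-p\,b^{p-1}\int_B(v_p-w_p)\,dx$. This integral tends to
$\int_B(v-w)\,dx>0$. The right-hand side thus becomes negative, a
contradiction.
\end{proof}

\end{document}
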